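\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\Res{\mathrm{Res}}
\def\Con{\mathrm{Con}}

\title{Universality of sensitivity thresholds under conservative noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The clock rings that drive an interacting particle system can be perturbed by resampling them or, conservatively, by reordering them through an interchange process or independent Brownian motions. We prove that these three noises are equivalent, up to a polylogarithmic change of strength, for every bounded observable of every bounded-degree system whose updates have no cycles. In particular, they have the same threshold exponent. No monotonicity, duality or reversibility is assumed, and a logarithmic loss is unavoidable. For the consensus opinion of the voter model we remove both the loss and the degree assumption. On every sequence of connected graphs, we give necessary and sufficient conditions for stability and for sensitivity under both conservative noises, in terms of an explicit Markov chain.
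\end{abstract}

\section{Introduction}

A sequence of Boolean functions is noise sensitive, in the sense of Benjamini, Kalai and Schramm \cite{BKS}, if resampling a small fraction of the input makes the output nearly independent of its original value. Broman, Garban and Steif \cite{BGS} asked what happens when the input bits are moved instead. Such a conservative noise can be much weaker, as the parity function shows. They proved that the two kinds of sensitivity agree for monotone functions when the bits move on the complete graph. They also treated percolation crossings under moves of polynomial range. See \cite{For,GV} for further developments.

For an interacting particle system, the natural input is the graphical construction. Amir, Angel, Baldasso and Peretz \cite{AABP} showed that the consensus opinion of the voter model on $n$ vertices decorrelates exactly when the fraction of resampled clock rings is much larger than $1/n$. Amir, Angel, Baldasso and de la Riva \cite{AABR} then introduced two local conservative noises, which only change the order of the rings. They proved stability of the consensus for short noise times and conjectured a threshold. They left open whether these noises produce sensitivity at the conjectured scale, and what that scale is in the Brownian case.

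We answer the underlying question for general particle systems: local reordering and resampling are equally strong, up to logarithms. We then determine the exact thresholds for the voter model on all graphs.

Let $S$ be a finite set of maps from a state space to itself, called \emph{updates} or \emph{letters}. The update $a$ is applied at rate $\mu(a)$, and $m=\mu(S)$ is the total rate. The system is driven by a Poisson process $\theta=(\omega(k),t(k))_{k\ge1}$ on $S\times\R_+$ with intensity $\mu\otimes dt$, where $t(1)<t(2)<\cdots$. Let $N_T$ be the number of time stamps in $[0,T]$.

Fix a reflexive symmetric relation $a\sim b$, read ``$a$ interacts with $b$'', such that non-interacting updates commute. We assume that there are $\Lambda\geq 1$ and an integer $q\ge1$ such that, for all $a\in S$,
\begin{equation}\label{eq:assume}
\mu(a)\ge1,\qquad \mu\{b:b\sim a\}\le\Lambda,\qquad a^{q+1}=a^q .
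\end{equation}
The last condition says that iterating a single update leads to a fixed point and not to a cycle.

On bounded-degree graphs, after a change of time scale, \eqref{eq:assume} holds with $q=1$ for the voter model, the contact process and majority dynamics. It also holds for the heat-bath dynamics of the Ising and Potts models at any fixed temperature, and for symmetric or asymmetric exclusion built from directed jump attempts. In fact, any local transition can be implemented by an idempotent map of the form ``if the local pattern is $\alpha$, replace it by $\beta$''.

\begin{definition}
An \textbf{observable with horizon $T$} is a $[-1,1]$-valued function $f$ of the word $\omega(1)\cdots\omega(N_T)$ that does not change when two consecutive non-interacting letters are exchanged, or when one of $q+1$ consecutive equal letters is removed.
\end{definition}

Every $[-1,1]$-valued function of the state at time $T$, started from a given initial state, is an observable. So are space-time connection events of the graphical construction between times $0$ and $T$.

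We consider three noises, each of which preserves the law of $\theta$.
\begin{itemize}
\item \emph{Resampling} of strength $\eps$ keeps each point with probability $e^{-\eps}$ and adds an independent Poisson process of intensity $(1-e^{-\eps})\mu\otimes dt$.
\item \emph{Brownian noise} moves each time stamp by an independent Brownian motion of duration $s$, reflected at $0$. Its strength is $\delta=\sqrt s$.
\item \emph{Interchange noise} keeps the time stamps and, for a duration $t$, exchanges each pair of neighboring entries of $\omega$ at rate one. Its strength is $\delta=\min\{t,\sqrt t\}/m$.
\end{itemize}
Let $\Res_f(\eps)$ be the covariance between the values of $f$ before and after resampling. Let $\Con_f(\delta)$ be the same covariance for either of the two conservative noises. Our main result is the following.

\begin{theorem}\label{t:main}
Assume \eqref{eq:assume}, and let $f$ be an observable with horizon $T\ge1$. Set $M=mT$ and $L=\log M$, and suppose that $M\ge3$. For the interchange noise, suppose also that $T\ge L^2$. There exists $C=C(\Lambda,q)$ such that, for all $\eps,\delta\in(0,1]$,
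\begin{equation}\label{eq:main1}
\Con_f(\delta)\le\Res_f(\eps)+C\Big(\frac{L^3\eps}{\delta}\Big)^{1/4}+\frac{C}{\sqrt M},
\end{equation}
and, if $\eps\le1/L$,
\begin{equation}\label{eq:main2}
\Res_f(\eps)\le\Con_f(\delta)+C\Big(\frac{L^3\delta}{\eps}\Big)^{1/2}+\frac{C}{\sqrt M}.
\end{equation}
\end{theorem}

For the next two corollaries, take a sequence of systems and observables as in the theorem, with $\Lambda,q$ fixed and $M\to\infty$. Say that a noise has \emph{threshold exponent} $\alpha>0$ if the covariance at strength $M^{-\beta}$ is $o(1)$ for $0<\beta<\alpha$, and is $\mathrm{Var}(f)-o(1)$ for $\beta>\alpha$.

\begin{corollary}
Uniformly in $f$ and in $\delta\le L^{-5}$,
\[
\Res_f(\delta L^4)-o(1)\le\Con_f(\delta)\le\Res_f(\delta L^{-4})+o(1).
\]
In particular, if one of the three noises has threshold exponent $\alpha$, then so do the other two.
\end{corollary}

Quantitative criteria for noise sensitivity now carry over to conservative noises. Suppose that $f$ is determined by a stopping set that contains any given point of $S\times\R_+$ with probability at most $\rho$. By the Poisson version \cite{LPY} of the Schramm--Steif inequality \cite{SS}, the $k$-th chaos of $f$ has squared norm at most $k\rho$. Hence $\Res_f(\eps)\le\rho/\eps^2$, and \eqref{eq:main1} gives the following.

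\begin{corollary}
If $\delta\le 1$ and $\delta/(L^3\sqrt\rho)\to\infty$, then $\Con_f(\delta)\to0$.
\end{corollary}

\begin{remark}
The absence of cycles cannot be dropped. If the updates are transpositions, the sign of their product is $(-1)^{N_T}$. Interchange noise never changes it, while resampling decorrelates it as soon as $\eps M\to\infty$.

A logarithm is also needed. Take $m$ mutually non-interacting idempotent updates of rate one and $T=\log m$. Let $f$ be the indicator that all of them occur before $T$, so that $\E[f]\to1/e$. Brownian noise changes $f$ with probability at most $2\delta$. A given letter is missing both before and after resampling with probability $m^{-1}e^{-(1-e^{-\eps})T}$, so $\Res_f(\eps)\to0$ when $\eps L\to\infty$. Thus $L^3$ cannot be replaced by $o(L)$ in \eqref{eq:main1}. We do not claim that the power $3$ is optimal.
\end{remark}

We now turn to the voter model on a connected simple graph $G_n=(V_n,E_n)$ with $n$ vertices. The letters are the directed edges, each of rate one, so $m=2|E_n|$. The letter $(x,y)$ makes $y$ copy the opinion of $x$. The initial opinions are independent Bernoulli variables with a fixed parameter $p\in(0,1)$, and they are not perturbed. The consensus opinion is \emph{stable} at strength $\delta_n$ if the probability that the noise changes it tends to zero. It is \emph{sensitive} if its covariance with the perturbed consensus tends to zero.

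Let $H_s(x,y)$ be the transition kernel of the random walk that crosses each edge at rate one. Define a Markov chain as follows. Choose $y_0$ uniformly in $V_n$. Given $y_{i-1}$, choose a directed edge $(x_i,y_i)$ and a duration $s_i>0$ with density
\begin{equation}\label{eq:chain}
\big(H_{s_i}(y_{i-1},x_i)-H_{s_i}(y_{i-1},y_i)\big)^2 .
\end{equation}
This density has total mass $1-1/n$, see \eqref{eq:energy}. With the remaining probability, the chain stops. Let $N$ be the number of steps taken, and set
\[
W_n=\sum_{i=0}^N\deg(y_i).
\]

\begin{theorem}\label{t:voter}
For any sequence of connected graphs $G_n$, any strengths $\delta_n>0$, and either conservative noise, the consensus opinion is
\begin{enumerate}
\item[(i)] stable if and only if $\delta_nW_n\to0$ in probability;
\item[(ii)] sensitive if and only if $\delta_nW_n\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:conj}
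Let $\Delta_n$ be the maximum degree. Conjecture 1.7 of \cite{AABR} places the interchange threshold at $t_n\asymp|E_n|/(n\Delta_n)$, which amounts to replacing $W_n$ by $n\Delta_n$. Since $N$ is geometric with mean $n-1$, this is correct when all degrees are comparable. It is not correct in general, see Remark \ref{r:examples}. That remark also answers the question of \cite{AABR} on Brownian noise: $n\Delta_n\sqrt{s_n}\to0$ is not necessary for stability, and $|E_n|\sqrt{s_n}\to0$ is not sufficient.
\end{remark}

\bigskip
\noindent\textbf{Proof overview.}
To compare two noises, we smooth the observable with one of them and show that the result is stable under the other. Section \ref{s:prelim} sets this up. It also reduces both conservative noises to the operation of forgetting the order of the updates within short time slices.

The main idea for \eqref{eq:main1} is that an update can be deleted by moving it. An extra copy of $a$ has no effect once it has been slid next to $q$ other copies. After smoothing, its effect is a polynomial in its position within each slice, and Bessel's inequality controls the variation of these polynomials. The smoothed observable is therefore stable under insertions and deletions. For \eqref{eq:main2}, we bound the jumps of the resampled observable by its derivatives, and its derivatives by a small multiple of its jumps. Both arguments are in Section \ref{s:equiv}.

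In Section \ref{s:voter} we identify the chain \eqref{eq:chain} as the spectral sample of the consensus. It contains many close pairs of arrows $(x,y),(y,z)$ in this order, and typically none in the opposite order. Reordering therefore moves it to an atypical set.

Some ingredients have precedents. Showing that a conservative noise makes the spectral sample atypical is the strategy of \cite{BGS,GV}. Controlling a conditional expectation through first-level coefficients appears in the work of Ahlberg, Griffiths, Morris and Tassion \cite{AGMT}. Spectral measures of one-dimensional coalescing flows were computed by Tsirelson \cite{Tsi} and by Warren and Watanabe \cite{WW}.

\section{Preliminaries}\label{s:prelim}

This section does not use \eqref{eq:assume}, and functions may take values in a Euclidean space. Positive constants $c,C$ may change from line to line. They are universal, except in Section \ref{s:equiv}, where they depend on $\Lambda$ and $q$.

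\bigskip
\noindent\textbf{Chaos expansion.}
We refer to \cite[Chapters 4, 18 and 20]{LP} for the following facts. The Mecke formula states that, for $\phi\ge0$,
\[
\E\sum_{z\in\theta}\phi(z,\theta-z)=\sum_a\mu(a)\int_0^\infty\E\,\phi((a,t),\theta)\,dt .
\]
Write $D_zg(\theta)=g(\theta+z)-g(\theta)$. For a finite set $A=\{z_1,\dots,z_k\}\subset S\times\R_+$, let $\hat g(A)=\E[D_{z_1}\cdots D_{z_k}g]$. Let $\nu$ be the measure on finite sets given, for each $k\ge0$, by $\prod_{i\le k}\mu(a_i)dt_i$ on $\{t_1<\dots<t_k\}$. Then $g\mapsto\hat g$ is an isometry from $L^2(\P)$ onto $L^2(\nu)$, and $\widehat{D_zg}(A)=\hat g(A\cup\{z\})$.

Resampling multiplies $\hat g(A)$ by $e^{-\eps|A|}$. Moving the time stamps independently by a symmetric Markov kernel applies that kernel to each time variable of $\hat g$, as one checks on the functions $\prod_{z\in\theta}(1+\phi(z))$.

We measure the effect of delaying one point by $h>0$ through
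\begin{equation}\label{eq:theta}
\Theta_g(h)=\sum_a\mu(a)\int_0^\infty\|D_{(a,t+h)}g-D_{(a,t)}g\|^2dt
=\int\sum_{z\in A}|\hat g(A^{z,h})-\hat g(A)|^2\,d\nu ,
\end{equation}
where $A^{z,h}$ is $A$ with the point $z$ delayed by $h$.

\bigskip
\noindent\textbf{The noise operators.}
Let $P_\eps$, $B_s$ and $I_t$ be the symmetric Markov semigroups of the resampling, Brownian and interchange noises. Their Dirichlet forms are, respectively,
\[
\mathcal E(g)=\sum_a\mu(a)\int_0^\infty\|D_{(a,t)}g\|^2dt,\qquad
\mathcal B(g)=\frac12\int\sum_i|\partial_{t_i}\hat g|^2d\nu,
\]
\[
\mathcal I(g)=\frac12\sum_{k\ge1}\|g-g\circ\tau_k\|^2,
\]
where $\tau_k$ exchanges $\omega(k)$ and $\omega(k+1)$. The conservative noise of strength $\delta$ is $K_\delta=B_{\delta^2}$ or $K_\delta=I_{t_\delta}$, where $t_\delta=\max\{m\delta,(m\delta)^2\}$.

For any such semigroup $Q_t$ with form $\mathcal Q$, the spectral theorem gives
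\begin{equation}\label{eq:spectral}
\|g-Q_tg\|^2\le\langle g,(1-Q_t)g\rangle\le t\mathcal Q(g),\qquad
t\mathcal Q(Q_tg)\le\langle g,(1-Q_t)g\rangle .
\end{equation}

\begin{lemma}\label{l:transfer}
Let $0\le Q\le1$ be self-adjoint and $\|f\|\le1$. For every $u$,
\[
2\langle f,u\rangle-\|u\|^2\le\langle f,Qf\rangle+2\langle u,(1-Q)u\rangle^{1/2}.
\]
If $u=Q'f$ for a self-adjoint $0\le Q'\le1$, the left-hand side is at least $\langle f,Q'f\rangle$.
\end{lemma}

\begin{proof}
Expand $\langle f-u,Q(f-u)\rangle\ge0$. Then use $\langle u,Qu\rangle\le\|u\|^2$ and $|\langle f,(1-Q)u\rangle|\le\langle u,(1-Q)u\rangle^{1/2}$. The last claim follows from $Q'^2\le Q'$.
\end{proof}

\subsection{Two estimates for the conservative noises}

In this subsection $T\in[1,\infty]$, and $f$ is a function of $(\omega,N_T)$ with $|f|\le1$. For finite $T$ we assume $M=mT\ge3$ and set $\Omega_0=\{M/2\le N_T\le2M\}$, so that $\P(\Omega_0^c)\le4/M$. For $T=\infty$, the function $f$ depends only on $\omega$, the event $\Omega_0$ is the whole space, and $1/M=0$.

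Recall that $\omega$ is independent of the time stamps. Given $N_T$, the stamps before $T$ are uniform order statistics, and those after $T$ form a Poisson process of rate $m$.

The first estimate gives lower bounds on correlations.

\begin{lemma}\label{l:stable}
Suppose that $\|g\|^2\le\langle f,g\rangle$ and that $\Theta_g(h)\le\Gamma h$ for all $h>0$. Then
\[
\langle f,g\rangle\le\langle f,K_\delta f\rangle+C\sqrt{\delta\Gamma}+C/\sqrt M .
\]
\end{lemma}

\begin{proof}
Commuting operators $0\le Q_i\le1$ satisfy $1-\prod Q_i\le\sum(1-Q_i)$. Apply this to the heat kernels acting on the time variables of $\hat g$. The reflected kernel is at most $2\varphi_s(t-t')$, where $\varphi_s$ is the $N(0,s)$ density. Hence
\begin{equation}\label{eq:brown}
\langle g,(1-B_s)g\rangle\le2\int_0^\infty\varphi_s(h)\Theta_g(h)\,dh\le\Gamma\sqrt s .
\end{equation}
Lemma \ref{l:transfer} with $u=g$ now proves the Brownian case.

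For the interchange noise, write $\tilde u=\1_{\Omega_0}\E[u\,|\,\omega,N_T]$. We claim that, for every $u$,
\begin{equation}\label{eq:claim}
\mathcal I(\tilde u)\le C\int_0^\infty\frac{m\,\Theta_u(h)}{(1+mh)^4}\,dh .
\end{equation}
Let $U_k=(t(k-1),t(k+2))$, with $t(0)=0$, and let $\rho_k=m|U_k|(1+m|U_k|)^{-4}$. The stamps and the point $T$ cut $U_k$ into three or four pieces. Given $N_T$, each piece is either a uniform spacing of $[0,T]$ or an exponential variable of rate $m$, and at least two pieces are of the same kind. On $\Omega_0$, the conditional moments of $m|U_k|$ of orders $3$ and $-1$ are therefore bounded, so $\E[\rho_k^{-1}|N_T]\le C$. By Cauchy--Schwarz,
\[
\|\tilde u-\tilde u\circ\tau_k\|^2\le C\,\E\big[\rho_k|u-u\circ\tau_k|^2\big].
\]

Condition on all points except the $k$-th and the $(k+1)$-th, and on the unordered pair of their letters. When labeled at random, these two points have independent uniform times in $U_k$, and $\tau_k$ exchanges the two times. The conditional mean of $|u-u\circ\tau_k|^2$ is at most four times the conditional variance of $u$. The Efron--Stein inequality bounds this variance by the mean squared effects of moving one of the two points to a uniform time in $U_k$.

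For $t,t'\in U_k$ we have $\rho_k/|U_k|\le m(1+m|t-t'|)^{-4}$. Each point is moved for at most two values of $k$. Therefore
\[
\mathcal I(\tilde u)\le C\,\E\sum_{(a,t)\in\theta}\int_0^\infty
\frac{m\,|u(\theta)-u(\theta-(a,t)+(a,t'))|^2}{(1+m|t-t'|)^4}\,dt',
\]
and the Mecke formula gives \eqref{eq:claim}.

We deduce that
\begin{equation}\label{eq:inter}
\langle\tilde g,(1-I_{t_\delta})\tilde g\rangle\le C\delta\Gamma .
\end{equation}
If $m\delta\le1$, then \eqref{eq:claim} gives $t_\delta\mathcal I(\tilde g)\le m\delta\cdot C\Gamma/m$, as required.

If $m\delta>1$, put $u=B_{\delta^2}g$. By \eqref{eq:spectral} and \eqref{eq:brown}, we have $\|g-u\|^2\le\delta\Gamma$ and $\mathcal B(u)\le\Gamma/\delta$. Since $\Theta_u(h)\le2h^2\mathcal B(u)$, \eqref{eq:claim} gives $t_\delta\mathcal I(\tilde u)\le C\delta\Gamma$. The left-hand side of \eqref{eq:inter} is at most $2\|\tilde g-\tilde u\|^2+2t_\delta\mathcal I(\tilde u)$, so \eqref{eq:inter} holds in this case too.

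Finally, $\|\tilde g\|\le\|g\|\le1$ and $\langle f,\tilde g\rangle\ge\langle f,g\rangle-2/\sqrt M$. Applying Lemma \ref{l:transfer} to $\tilde g$ concludes the proof.
\end{proof}

For upper bounds on correlations, partition $\R_+$ into intervals, called \emph{slices}. Let $\Pi$ be the conditional expectation given the number of points of each letter in each slice. Equivalently, $\Pi$ averages each time variable of $\hat g$ over its slice.

\begin{lemma}\label{l:slices}
Suppose that the slices have length at most $r\le\min\{\delta,T\}$. For the interchange noise with $T<\infty$, suppose also that $T$ is an endpoint of a slice. Then
\[
\|(1-\Pi)K_\delta f\|^2\le C\,\frac r\delta\,\langle f,(1-K_\delta)f\rangle+\frac CM .
\]
\end{lemma}

\begin{proof}
Let $g=K_\delta f$. The Poincar\'e inequality on products of intervals gives $\|(1-\Pi)g\|^2\le Cr^2\mathcal B(g)$. Together with \eqref{eq:spectral}, this proves the Brownian case.

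In the interchange case, $g$ is a function of $(\omega,N_T)$. Given the stamps, the slices divide $\omega$ into blocks, and $\Pi g$ is the average of $g$ over independent uniform permutations of the blocks. The interchange process on a path of $b$ vertices has the same spectral gap as the random walk \cite{CLR}, which is at least $c/b^2$.

Let $b_k$ be the size of the block containing both $k$ and $k+1$, with $b_k=0$ if there is no such block. Tensorizing the Poincar\'e inequality gives
\[
\|(1-\Pi)g\|^2\le C\sum_k\E\Big[\1_{\Omega_0}\,\E[b_k^2\,|\,N_T]\;|g-g\circ\tau_k|^2\Big]+\frac CM .
\]
When $b_k>0$, it is at most the number of stamps in $(t(k),t(k)+r]$ plus the number in $[t(k+1)-r,t(k+1))$, counting only stamps on the same side of $T$ as the block. Given $N_T$, the spacings on each side are exchangeable. So each of these two numbers is stochastically dominated by a $\mathrm{Binomial}(N_T,r/T)$ or a $\mathrm{Poisson}(mr)$ variable.

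It follows that $\E[b_k^2|N_T]\le Ct_r$ on $\Omega_0$, and the sum above is at most $Ct_r\mathcal I(g)$. Since $t_r/t_\delta\le r/\delta$, the lemma follows from \eqref{eq:spectral}.
\end{proof}

\section{Equivalence of the noises}\label{s:equiv}

We now prove Theorem \ref{t:main}, using one lemma for each inequality. Throughout, $f$ is an observable with horizon $T$, and $r_0=1/(10\Lambda)$. Note that $|S|\le m$.

Let $J$ be a slice of length $r\le r_0$. Join two points of $\theta$ in $J$ if their letters interact. The \emph{cluster} $\mathcal C_a(J)$ is the union of the components that contain a letter interacting with $a$. Let $k_a(J)$ be its number of points.

Exploring the cluster shows that $k_a(J)$ is dominated by the total progeny, root excluded, of a branching process with $\mathrm{Poisson}(\Lambda r)$ offspring. The map $x\mapsto e^{\Lambda r(ex-1)}$ sends $[1,2]$ into $[1,e^{5\Lambda r}]\subset[1,2]$. Iterating it over the generations gives
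\begin{equation}\label{eq:cluster}
\E\big[e^{k_a(J)}\big]\le e^{5\Lambda r}.
\end{equation}

The first lemma says that forgetting the local order of the updates makes an observable stable under resampling.

\begin{lemma}\label{l:erase}
Let all slices have length $r\le r_0$. Suppose either that $T$ is the midpoint of a slice, or that $T$ is an endpoint of a slice and $T\ge L^2$. Then
\[
\mathcal E(\Pi f)\le CL^3/r .
\]
\end{lemma}

\begin{proof}
Set $\psi_a(t)=\Pi(D_{(a,t)}f)$. This is the effect of an extra letter $a$ at the exact time $t$, when the other points are placed uniformly in their slices. It is bounded by $2$, continuous on $[0,T)$, and zero for $t>T$. Let $\bar\psi_a(J)$ and $v_a(J)$ be the mean and the variance of $\psi_a(t)$ for $t$ uniform in $J$. For $t\in J$ we have $D_{(a,t)}\Pi f=\bar\psi_a(J)$, so
\begin{equation}\label{eq:EPi}
\mathcal E(\Pi f)=\E\sum_a\mu(a)\sum_Jr\,\bar\psi_a(J)^2 .
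\end{equation}
The sum inside the expectation is at most $8M$. We may therefore assume that $M$ is large.

\emph{The variances are summable.} Given the counts that define $\Pi$, label the points. Their times are then independent and uniform in their slices. The centered conditional expectations of $f$ given the individual times are orthogonal, so their variances add up to at most $1$. For a point $z$ with letter $a$ in $J$, this variance is $v_a(J)$ evaluated at $\theta-z$. By the Mecke formula,
\begin{equation}\label{eq:bessel}
\E\sum_a\mu(a)\sum_Jr\,v_a(J)\le1 .
\end{equation}

\emph{The variances control the oscillations.} Let $J\subset[0,T]$ and $k=k_a(J)$. Neither $a$ nor the letters of $\mathcal C_a(J)$ interact with the other letters in $J$. Fix the times of all points outside the cluster. For $t\in J$, the value $f(\theta+(a,t))$ then depends only on the relative order of $t$ and the $k$ times of the cluster. Each order has a probability that is a polynomial in $t$ of degree $k$. Hence $\psi_a$ is a polynomial of degree at most $k$ on $J$.

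Expansion in Legendre polynomials shows that the supremum of such a polynomial is at most $k+1$ times its root mean square. Applying this to $\psi_a-\bar\psi_a(J)$, which vanishes when $k=0$, we obtain
\begin{equation}\label{eq:osc}
\operatorname{osc}_J\psi_a\le4k_a(J)\sqrt{v_a(J)} .
\end{equation}

Suppose instead that $T$ is the midpoint of $J$. The same argument, with $T$ included in the order, shows that $\psi_a$ is a polynomial of degree at most $k$ on the left half of $J$. It vanishes on the right half, so $v_a(J)\ge\bar\psi_a(J)^2/2$. Its mean square on the left half is thus at most $6v_a(J)$, and
\begin{equation}\label{eq:osc2}
\operatorname{osc}_J\psi_a\le5(k_a(J)+1)\sqrt{v_a(J)} .
\end{equation}

\emph{The function $\psi_a$ vanishes nearby.} Group the slices into consecutive \emph{periods} of $\lfloor1/r\rfloor$ slices each. Call a period \emph{$a$-saturated} if it contains exactly $q$ points whose letters interact with $a$, and all of them carry the letter $a$. By \eqref{eq:assume}, this has probability at least $2^{-q}e^{-\Lambda}/q!$, independently for different periods.

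On an $a$-saturated period contained in $[0,T]$ we have $\psi_a=0$. Indeed, wherever the points lie in their slices, an extra $a$ can be commuted next to the $q$ existing copies and then removed.

Let $\ell=C_1L$, with $C_1$ large. By \eqref{eq:cluster}, independence of the slices and a union bound, the following holds with probability at least $1-C/M$. For every $a$ and every integer $0\le j\le T+1$:
\begin{itemize}
\item the interval $[j,j+\ell-1]$ contains an $a$-saturated period;
\item the sum of $k_a(J)$ over the slices meeting $[j-3\ell,j+3\ell]$ is at most $CL$.
\end{itemize}

Work on this event, and let $J$ meet $[0,T)$. If $T\ge\ell$, there is an $a$-saturated period in $[0,T]$ within distance $2\ell$ of $J$. If $T<\ell$, then $T<L^2$, so $T$ is the midpoint of a slice, and $\psi_a$ vanishes on the right half of that slice. In both cases, $|\bar\psi_a(J)|$ is at most the sum of the oscillations over the slices leading from $J$ to a zero of $\psi_a$. By \eqref{eq:osc}, \eqref{eq:osc2} and Cauchy--Schwarz,
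\[
\bar\psi_a(J)^2\le CL^2\sum_{J':\,\mathrm{dist}(J,J')\le2\ell}v_a(J').
\]
Each $J'$ appears for at most $CL/r$ slices $J$. The complementary event contributes at most $8M\cdot C/M$ to \eqref{eq:EPi}. Therefore
\[
\mathcal E(\Pi f)\le CL^3\,\E\sum_a\mu(a)\sum_{J'}v_a(J')+C,
\]
and \eqref{eq:bessel} concludes the proof.
\end{proof}

The second lemma says that resampling makes an observable regular in the time stamps.

\begin{lemma}\label{l:regular}
There exists $c_0\in(0,1]$ such that, for $\eps\le c_0/L$ and $h>0$,
\[
\Theta_{P_\eps f}(h)\le CL^3h/\eps .
\]
\end{lemma}

\begin{proof}
Let $g=P_\eps f$, so that $|g|\le1$ and $\mathcal E(g)\le1/\eps$. For a fixed word in $[0,T]$, the function $g$ is a convergent power series in the gaps between the stamps. It is continuous when two non-interacting letters cross. Hence $\psi_a(t):=D_{(a,t)}g$ is piecewise smooth and vanishes after $T$. It can jump only at $T$ and at stamps whose letters interact with $a$.

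Let $X_a$ be the sum of the squared jumps of $\psi_a$, and define the finite quantities
\[
X=\sum_a\mu(a)\E[X_a],\qquad
Y=\sum_a\mu(a)\int_0^T\E[\psi_a'(t)^2]\,dt=\E\sum_{z\in\theta}(\partial_zg)^2 .
\]
Here $\partial_z$ is the derivative in the time of $z$, and the last equality is the Mecke formula.

\emph{Jumps control derivatives.} Let $\theta^\eps$ be the resampled configuration, and write $\Phi(\xi)=\E[f(\theta^\eps+\xi)\,|\,\theta]$. Denote by $(ab)_t$ the insertion at time $t$ of $a$ immediately followed by $b$. Away from the stamps of $\theta$, delaying $a$ matters only if it passes a fresh point. Thus
\[
\psi_a'(t)=e^{-\eps}(1-e^{-\eps})\sum_{b\sim a}\mu(b)\big[\Phi((ba)_t)-\Phi((ab)_t)\big].
\]
In the configuration $\theta+(b,t)$, the jump of $\psi_a$ at $t$ is $e^{-2\eps}$ times the bracket, since both letters must survive the resampling. Cauchy--Schwarz and the Mecke formula give
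\begin{equation}\label{eq:YX}
Y\le\Lambda(e^\eps-1)^2X .
\end{equation}

\emph{Derivatives control jumps.} We use a trace inequality on the simplex $\Sigma=\{0<s_1<\dots<s_d<r\}$. Let $s^*=(ir/(d+1))_{i\le d}$ be its barycenter, and let $u$ be Lipschitz on $\Sigma$. The divergence theorem applied to $u^2(s-s^*)$ gives
\begin{equation}\label{eq:trace}
\begin{split}
\sum_{\text{faces}}\int u^2&=\frac{d+1}r\int_\Sigma\big(du^2+2u\,(s-s^*)\cdot\nabla u\big)\\
&\le\frac{d+1}r\int_\Sigma\big(2du^2+r^2|\nabla u|^2\big).
\end{split}
\end{equation}
Each face carries Lebesgue measure in its $d-1$ free coordinates, and we used $|s-s^*|\le r\sqrt d$.

Divide $[0,T]$ into slices of a common length $r\in[r_0/2,r_0]$. Fix $a$ and $J$. Condition on the counts and on the times of the points outside $\mathcal C=\mathcal C_a(J)$, and let $k=k_a(J)$. Regard $\psi_a(t)$ as a function $u$ of $t\in J$ and of the $k$ independent uniform times of $\mathcal C$. It is Lipschitz on each of the $(k+1)!$ simplices of $J^{k+1}$.

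The one-sided limits of $\psi_a$ at the points of $\mathcal C$, and at the ends of $J$, are values of $u$ on faces of these simplices. Let $X_a(J)$ be the part of $X_a$ coming from $J$, with the jump at $T$ assigned to the last slice. By \eqref{eq:trace},
\[
\E\big[X_a(J)\1_{k\le2L}\big]\le CL^2\,\E\int_J\psi_a^2\,dt+CL\,\E\Big[\1_{k\le2L}\int_J|\nabla u|^2dt\Big].
\]
Moreover,
\[
|\nabla u|^2\le2\sum_{z\in\mathcal C\cup\{(a,t)\}}\big(\partial_zg(\theta+(a,t))\big)^2+2\sum_{z\in\mathcal C}\big(\partial_zg(\theta)\big)^2 .
\]
Multiply the last inequality by $\mu(a)\1_{k\le2L}$, integrate over $t\in J$, take expectations, and sum over $a$ and $J$.

For the first sum, apply the Mecke formula. Each point $z$ is then counted once for every point of its component, which has size at most $2L+1$. For the second sum, fix $z$. The relevant letters $a$ interact with one of the at most $2L$ letters in the component of $z$, so their total rate is at most $2\Lambda L$. Each of the two sums therefore contributes at most $CLY$.

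For large clusters, $X_a(J)\le16(k+1)$, and \eqref{eq:cluster} gives $\E[(k+1)\1_{k>2L}]\le C/M$. Altogether,
\[
X\le CL^2\big(\mathcal E(g)+Y\big)+C .
\]
If $c_0$ is small, \eqref{eq:YX} allows us to absorb the term in $Y$, and
\begin{equation}\label{eq:X}
Y\le X\le CL^2/\eps .
\end{equation}

\emph{Conclusion.} For $h\ge1$ we have $\Theta_g(h)\le4\mathcal E(g)\le4h/\eps$. For $h<1$, let $n_a$ be the largest number of jumps of $\psi_a$ in a unit interval. Splitting an increment into its continuous part and its jumps, Cauchy--Schwarz gives
\[
\int_0^\infty(\psi_a(t+h)-\psi_a(t))^2dt\le2h^2\int_0^T\psi_a'(t)^2dt+2h\,n_aX_a .
\]
The stamps whose letters interact with $a$ form a Poisson process of rate at most $\Lambda$. Hence $\P(n_a>CL)\le M^{-6}$ and $\E[(n_aX_a)^2]\le CT^4$. It follows that $\sum_a\mu(a)\E[n_aX_a]\le CLX+C$, and \eqref{eq:X} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
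For \eqref{eq:main1} we may assume that $L^3\eps\le\delta$, since otherwise the bound is trivial. Choose $r$ between $\frac12r_0\sqrt{L^3\eps\delta}$ and $r_0\sqrt{L^3\eps\delta}$ such that $T/r$ is a half-integer in the Brownian case and an integer in the interchange case. Use slices of length $r$.

Lemma \ref{l:transfer} with $Q=\Pi$ and $u=K_\delta f$, together with Lemma \ref{l:slices}, gives
\[
\langle f,K_\delta f\rangle\le\langle f,\Pi f\rangle+C\sqrt{r/\delta}+C/\sqrt M .
\]
Lemma \ref{l:transfer} with $Q=P_\eps$ and $u=\Pi f$, together with \eqref{eq:spectral} and Lemma \ref{l:erase}, gives
\[
\langle f,\Pi f\rangle\le\langle f,P_\eps f\rangle+C\sqrt{L^3\eps/r}.
\]
Combining the two bounds and subtracting $\E[f]^2$ yields \eqref{eq:main1}.

For \eqref{eq:main2}, note that $\Res_f(\eps)\le\Res_f(c_0\eps)$. Apply Lemma \ref{l:stable} to $g=P_{c_0\eps}f$, with $\Gamma=CL^3/\eps$ provided by Lemma \ref{l:regular}.
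\end{proof}

\section{The voter model on general graphs}\label{s:voter}

In this section we prove Theorem \ref{t:voter}. We take $n\ge3$ and $T=\infty$, and we mostly omit the subscript $n$.

Tracing opinions backward in time produces coalescing random walks with kernel $H$. The consensus is the initial opinion of a vertex $\mathsf D=\mathsf D(\omega)$, the \emph{dictator}, which is uniformly distributed in $V$ (see \cite{AABP}). If $\mathsf D'$ is the dictator after the noise, the two consensus opinions have covariance $p(1-p)\P(\mathsf D=\mathsf D')$. They differ with probability $2p(1-p)\P(\mathsf D\ne\mathsf D')$.

We therefore work with the unit vector $F=(\1_{\mathsf D=z})_{z\in V}$, for which
\[
\langle F,K_\delta F\rangle=\P(\mathsf D=\mathsf D').
\]
Stability means that this quantity tends to $1$, and sensitivity means that it tends to $0$.

For $\phi:V\to\R$, differentiating the squared Euclidean norm $|H_s\phi|^2$ gives
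\begin{equation}\label{eq:energy}
\int_0^h\sum_{(x,y)}\big(H_s\phi(x)-H_s\phi(y)\big)^2ds=|\phi|^2-|H_h\phi|^2,
\end{equation}
where the sum runs over directed edges. Taking $\phi=\1_{\{y\}}$ and $h=\infty$ shows that \eqref{eq:chain} has mass $1-1/n$.

\begin{lemma}\label{l:sample}
Let $A$ consist of the letters $(x_i,y_i)$ at times $s_1+\dots+s_i$, for $1\le i\le k$. The coordinate $y_0$ of $\hat F(A)$ is
\begin{equation}\label{eq:kernel}
\hat F_{y_0}(A)=\frac1n\prod_{i=1}^k\phi_i(s_i),\qquad
\phi_i(s)=H_s(y_{i-1},x_i)-H_s(y_{i-1},y_i).
\end{equation}
Consequently, $\hat F_{y_0}(A)^2\,\nu(dA)$ is the law of the chain \eqref{eq:chain}.
\end{lemma}

\begin{proof}
Add a subset of $A$ to $\theta$. The dictator of the part of $\theta$ after the last time of $A$ is uniform. From there, its backward lineage moves according to $H$ between the times of $A$. It jumps from $y_i$ to $x_i$ if it meets an added letter $(x_i,y_i)$.

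The transition matrix of this letter, minus the identity, has a single nonzero row. That row is indexed by $y_i$ and equals $\1_{\{x_i\}}-\1_{\{y_i\}}$. The alternating sum over subsets that defines $\hat F(A)$ inserts this matrix at each time of $A$, which gives \eqref{eq:kernel}. In the square of \eqref{eq:kernel}, one factor $1/n$ is the law of $y_0$ and the other is the stopping probability.
\end{proof}

From now on we identify the chain with the pair $(y_0,A)$. Truncating the chaos expansion gives a lower bound on the correlation.

\begin{lemma}\label{l:truncate}
For all $w,\delta>0$,
\[
\P(W\le w)\le\langle F,K_\delta F\rangle+C\sqrt{\delta w}.
\]
\end{lemma}

\begin{proof}
Define $g$ by $\hat g=\hat F\1_{W\le w}$, so that $\langle F,g\rangle=\|g\|^2=\P(W\le w)$. By Lemma \ref{l:stable}, it suffices to prove that $\Theta_g(h)\le16wh$.

Note that $W$ does not depend on the times or on the order of the points. With $W^{(j)}=\sum_{i\le j}\deg(y_i)$, we have
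\begin{equation}\label{eq:budget}
\sum_{j=0}^N\deg(y_j)\1_{W^{(j)}\le w}\le w .
\end{equation}
We split the last expression in \eqref{eq:theta} into two parts, according to whether the delayed point overtakes another point.

If it does, bound the squared difference by $2|\hat g(A)|^2+2|\hat g(A^{z,h})|^2$. The gap after $z$ in $A$, and the gap before the delayed point in $A^{z,h}$, are both shorter than $h$. After a change of variables in the second term, this part is at most
\[
4\,\E\big[\#\{j\le N:s_j<h\}\,\1_{W\le w}\big].
\]
Given $y_{j-1}=y$, the probability that step $j$ is taken with $s_j<h$ is $1-H_{2h}(y,y)\le2h\deg(y)$, by \eqref{eq:energy}. Bounding $\1_{W\le w}$ by $\1_{W^{(j-1)}\le w}$ and using \eqref{eq:budget}, this part is at most $8wh$.

Now suppose that the $i$-th point is delayed without overtaking, and write $s'=s_{i+1}-h>0$. The change in the product $\phi_i\phi_{i+1}$ is
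\[
\big(\phi_i(s_i+h)-\phi_i(s_i)\big)\phi_{i+1}(s')-\phi_i(s_i)\big(\phi_{i+1}(s'+h)-\phi_{i+1}(s')\big).
\]
For the last point, only the factor $\phi_i$ changes. We are thus led to products of the form \eqref{eq:kernel} in which one factor $\phi_j(s)$ is replaced by $\phi_j(s+h)-\phi_j(s)$. Each index $j$ occurs at most twice.

Square such a product, bound $\1_{W\le w}$ by $\1_{W^{(j-1)}\le w}$, and integrate out the steps after $j$. Given $y_{j-1}=y$, by \eqref{eq:energy} the $j$-th step integrates to
\[
|H_h\1_{\{y\}}-\1_{\{y\}}|^2\le2(1-H_h(y,y))\le2h\deg(y).
\]
By \eqref{eq:budget}, this part is also at most $8wh$.
\end{proof}

For the other direction we use the asymmetry of the chain under reordering. Two consecutive points of $A$ form a \emph{relay} if their letters are $(x,y)$ and then $(y,z)$, with $z\ne x$. They form a \emph{reversed relay} if their letters are $(y,z)$ and then $(x,y)$, with $z\ne x$.

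Given $r>0$, let $Z$ be the number of relays whose time gap is at most $r/2$. Let $\mathcal R$ be the event that some reversed relay has time gap at most $r$.

\begin{lemma}\label{l:relays}
Let $r=r_n\le n^{-3/4}$. Then $\P(\mathcal R)\to0$. If $rW\to\infty$ in probability, then $Z\to\infty$ in probability. If $\P(Z\ge1)\to0$, then $rW\to0$ in probability.
\end{lemma}

\begin{proof}
For $v\ne z$ we have $H_s(z,v)\le s$, since $\partial_sH_s(z,v)\le1$. After a step $(y,z)$, the probability that the next step completes a reversed relay within time $r$ is therefore at most $nr^3$. Since $\E[N]<n$, we get $\P(\mathcal R)\le n^2r^3\le n^{-1/4}$.

For $1\le i\le N$, let $\alpha_i$ be the conditional probability, given the first $i$ steps, that the pair $(i,i+1)$ is counted in $Z$. Put $\alpha=\sum_{i=1}^N\alpha_i$. For $z\ne y$ and $s\deg(y)\le1/4$,
\[
H_s(y,y)-H_s(y,z)\ge2e^{-s\deg(y)}-1\ge1/2 .
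\]
There are $\deg(y_i)-1$ letters that complete a relay, so
\[
\alpha_i\ge c\min\{1,r\deg(y_i)\}\,\1_{\deg(y_i)\ge2}.
\]

The stopping probability does not depend on the state, and $N/n$ converges in law to an exponential variable. At each step, both orientations of the chosen edge are equally likely. Every edge has an endpoint of degree at least two. So, with probability tending to one, at least $N/3$ of the vertices $y_1,\dots,y_N$ have degree at least two. These vertices then carry at least half of $W-\deg(y_0)$, and
\begin{equation}\label{eq:alpha}
\alpha\ge c\max\Big\{rN,\ \frac{r(W-n)}{1+rn}\Big\}.
\end{equation}

Suppose that $rW\to\infty$. Then $\alpha\to\infty$ in probability. This follows from the first bound in \eqref{eq:alpha} along subsequences where $rn\to\infty$, and from the second along subsequences where $rn$ is bounded. Since $1-(1-e^{-1})\alpha_i\le e^{-\alpha_i/2}$, the exponential supermartingale gives $\E[e^{\alpha/2-Z}]\le1$. Hence $Z\to\infty$ in probability.

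Suppose that $\P(Z\ge1)\to0$. Decomposing according to the first pair counted in $Z$ gives $\P(Z\ge1)\ge\E[\alpha\1_{Z=0}]$, so $\alpha\to0$ in probability. The first bound in \eqref{eq:alpha} forces $rn\to0$, and the second then gives $rW\to0$.
\end{proof}

Let $\Pi_0$ and $\Pi_1$ be the operators $\Pi$ for the slices with endpoints $r,2r,\dots$ and $r/2,3r/2,\dots$, respectively. The next lemma shows that a function that is nearly invariant under both cannot concentrate on sets with many relays and no reversed relay.

\begin{lemma}\label{l:flip}
Let $u$ be square integrable, let $\gamma=\max_j\|u-\Pi_ju\|$, and let $\ell\ge1$ be an integer. Then
\[
\big\|\hat u\,\1_{\{Z>4(\ell-1)\}\setminus\mathcal R}\big\|\le8\gamma+\frac{4\|\hat u\,\1_{\mathcal R}\|}{\sqrt{2^\ell-1}} .
\]
\end{lemma}

\begin{proof}
Say that the pair $(i,i+1)$ has \emph{class} $(j,\sigma)\in\{0,1\}^2$ if $i\equiv\sigma\pmod 2$ and both points lie in one slice of $\Pi_j$. Every pair counted in $Z$ has at least one class. The set in the statement is therefore covered by four sets $\mathcal A_{j,\sigma}$. Here $\mathcal A_{j,\sigma}$ consists of the $A\notin\mathcal R$ with at least $\ell$ relays of class $(j,\sigma)$.

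Fix a class and put $v=\Pi_ju$. For $A\in\mathcal A_{j,\sigma}$, choose a nonempty subset $I$ of the first $\ell$ relays of this class. Exchange the two letters within each chosen relay, and call the result $A^I$. The chosen pairs are disjoint because they have the same parity.

We have $A^I\in\mathcal R$. Also $\hat v(A^I)=\hat v(A)$, since $\hat v$ depends only on the letters present in each slice. The reversed relays of class $(j,\sigma)$ in $A^I$ are exactly the chosen pairs, so $A^I$ determines both $A$ and $I$. We thus have $2^\ell-1$ injections that preserve $\nu$ and have disjoint images in $\mathcal R$. Therefore
\[
(2^\ell-1)\,\|\hat v\,\1_{\mathcal A_{j,\sigma}}\|^2\le\|\hat v\,\1_{\mathcal R}\|^2 .
\]
Use $\|\hat u-\hat v\|\le\gamma$ on both sides, and sum over the four classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:voter}]
\emph{If $\delta W\to0$, the consensus is stable.} Lemma \ref{l:truncate} with $w=\eta/\delta$ gives $\liminf\langle F,K_\delta F\rangle\ge1-C\sqrt\eta$ for every $\eta>0$.

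\emph{If the consensus is sensitive, then $\delta W\to\infty$.} Fix $\kappa\ge1$. Dividing the strength by $\kappa$ divides the duration of the noise by at most $\kappa^2$. By the spectral theorem and Jensen's inequality,
\[
\langle F,K_{\delta/\kappa}F\rangle\le\langle F,K_\delta F\rangle^{1/\kappa^2}\to0 .
\]
Lemma \ref{l:truncate} at strength $\delta/\kappa$ gives $\limsup\P(\delta W\le\eta)\le C\sqrt{\eta/\kappa}$ for every $\eta>0$. Now let $\kappa\to\infty$.

\emph{If $\delta W\to\infty$, the consensus is sensitive.} Fix $\eta\in(0,1)$ and take $r=\min\{\eta\delta,n^{-3/4}\}$. Since $W\ge N$, we have $rW\to\infty$ in probability. For $u=K_\delta F$, Lemma \ref{l:slices} gives $\gamma\le C\sqrt\eta$. By Lemmas \ref{l:sample} and \ref{l:flip} and Cauchy--Schwarz,
\[
\langle F,u\rangle\le\P\big(\mathcal R\cup\{Z\le4(\ell-1)\}\big)^{1/2}+C\sqrt\eta+\frac4{\sqrt{2^\ell-1}} .
\]
The first term tends to zero by Lemma \ref{l:relays}. Now let $\ell\to\infty$ and $\eta\to0$.

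\emph{If the consensus is stable, then $\delta W\to0$.} Take $r=\min\{\delta,n^{-3/4}\}$. By \eqref{eq:spectral} and Lemma \ref{l:slices},
\[
\|F-\Pi_jF\|\le\|F-K_\delta F\|+\|(1-\Pi_j)K_\delta F\|\to0 .
\]
Apply Lemma \ref{l:flip} with $u=F$ and $\ell=1$. Since $\P(\mathcal R)\to0$, we get $\P(Z\ge1)\to0$. Lemma \ref{l:relays} then gives $rW\to0$ in probability. As $n^{-3/4}W\to\infty$ in probability, we must have $r=\delta$ for all large $n$. This concludes the proof.
\end{proof}

\begin{remark}\label{r:examples}
We give the examples announced in Remark \ref{r:conj}. On the star, each of $y_1,\dots,y_N$ is the center with probability $1/2$, so $W$ has order $n^2$. Brownian noise with $\sqrt{s}=n^{-3/2}$ therefore gives sensitivity, although $|E|\sqrt s\to0$.

Next, take a $3$-regular expander and join one vertex to $\lfloor\sqrt n\rfloor$ further vertices. By Lemma \ref{l:sample}, the expected number of steps with letter $(x,y)$ is $\int_0^\infty\|D_{((x,y),t)}F\|^2dt$. Adding this letter at time $t$ changes $\mathsf D$ exactly when $y$ is the dictator after time $t$ and the backward walks from $x$ and $y$ do not meet. So the integral equals $2/n$ times the mean meeting time of walks started at $x$ and $y$.

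The mean meeting time is at most the maximal mean hitting time \cite[Proposition 14.5]{AF}, which is $O(n)$ because the spectral gap is bounded below. Hence $\E[W]=O(\sum_y\deg(y)^2)=O(n)$. The consensus is thus stable under interchange noise whenever $t\to0$, and under Brownian noise whenever $n\sqrt s\to0$, although $n\Delta_n$ has order $n^{3/2}$.
\end{remark}

\end{document}
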